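# Implications between matrix properties: regular categories, varieties and complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefnagel, Jacqmin and Janelidze gave an algorithm for implications between matrix properties of finitely complete categories, and asked about regular categories and varieties. We prove that the latter two contexts have exactly the same implications. We decide these implications in polynomial time, for arbitrary finite sets of premises, when the conclusion has at most three rows or is binary with at most six rows. We also prove that the finitely complete problem is EXPTIME-complete.

## 1. Introduction

### Setting

A *matrix* $M=(a_{ij})$ has $n\ge1$ rows, $m\ge1$ columns and entries in $\mathbb N$. It is *binary* if its entries lie in $\{0,1\}$. An *$M$-operation* is an operation $p$ satisfying
$$p(x_{a_{i1}},\dots,x_{a_{im}})=x_0\qquad(1\le i\le n).$$
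Such operations are idempotent.

A relation $R\subseteq A_1\times\dots\times A_n$ is *strictly $M$-closed* if, for all maps $f_i:\mathbb N\to A_i$, it contains $(f_i(0))_i$ whenever it contains all the columns $(f_i(a_{ij}))_i$. A finitely complete category *satisfies* $M$ if its internal relations have this property for generalized elements. A variety satisfies $M$ exactly when some term is an $M$-operation [5].

Let $S$ be a set of matrices. We write $S\Rightarrow_{\rm lex}N$, $S\Rightarrow_{\rm reg}N$ and $S\Rightarrow_{\rm alg}N$ for implication in finitely complete categories, regular categories and varieties. The variety $\mathcal V_S$ has one basic $M$-operation for each $M\in S$ and no further axioms. The Mal'tsev matrix $\mathrm{Mal}$ has rows $011$ and $110$.

We use three results of [1].

* **(F1)** (Theorem 2.3.) Either every set carries an $M$-operation, or $M$ is *trivial*: only preorders satisfy it. A polynomial-time test on pairs of rows decides which case holds.
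* **(F2)** (Corollary 2.4.) $\mathrm{Mal}$ implies every nontrivial matrix with at most two rows.
* **(F3)** (Corollary 3.5.) $\mathrm{Mal}\Rightarrow_{\rm lex}N$ if and only if the zero column lies in the closure of the columns of $N$ under the coordinatewise partial operation $\mu(x,y,y)=\mu(y,y,x)=x$.

A trivial matrix implies every matrix, so **we assume throughout that $S$ contains no trivial matrix**. Then $S$ implies no trivial matrix either.

### Previous results

The main theorem of [1] decides $\Rightarrow_{\rm lex}$ in exponential time, and [2] extends it to pointed categories. Section 5 of [1] proposes studying $\Rightarrow_{\rm reg}$ and $\Rightarrow_{\rm alg}$ and their differences. The best results I know in that direction are these.

* Hoefnagel and Jacqmin [3], using work of Opršal, proved that $\Rightarrow_{\rm reg}$ and $\Rightarrow_{\rm alg}$ agree and are decidable when the conclusion is a cube-term matrix.
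* They also proved [4] that, for regular categories, every matrix implies $\mathrm{Mal}$ or follows from majority, and that arithmeticity implies every nontrivial matrix.
* Jacqmin [6] reduced regular implications to essentially algebraic categories by embedding theorems.
* For varieties and the single premise $\mathrm{Mal}$, work on constraint satisfaction shows that abelian groups detect all failures when $N$ is binary [7] or has three rows [8]. This is false for four rows [8].

### New results

Let $\kappa(M)$ be the least number of rows of $M$ with no common zero column, or $\infty$ if $M$ has a zero column. Let $\mathrm{Sol}(M)$ be the set of $q\ge1$ for which $\mathbb Z/q$ has an $M$-operation of the form $\sum\lambda_jx_j$. Put
$$\kappa(S)=\min_{M\in S}\kappa(M),\qquad \mathrm{Sol}(S)=\bigcap_{M\in S}\mathrm{Sol}(M).$$
Our standing assumption gives $\kappa(S)\ge2$.

**Theorem A.** *For all $S$ and $N$, the following are equivalent.*

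1. $S\Rightarrow_{\rm reg}N$.
2. $S\Rightarrow_{\rm alg}N$.
3. $\kappa(S)\le\kappa(N)$ *and* $S\cup\{\mathrm{Mal}\}\Rightarrow_{\rm alg}N$.

**Theorem B.** *Let $S$ be finite and $N$ nontrivial. Suppose that one of the following holds:*

* (a) *$N$ has at most three rows;*
* (b) *$N$ is binary and has at most six rows;*
* (c) *$N$ is binary and $\mathrm{Sol}(S)$ contains every $q$;*
* (d) $\mathrm{Sol}(S)=\{1\}$.

*Then*
$$S\Rightarrow_{\rm reg}N\iff \kappa(S)\le\kappa(N)\ \text{ and }\ \mathrm{Sol}(S)\subseteq\mathrm{Sol}(N).$$
*In cases (a) and (b) this is decidable in polynomial time. The criterion fails in general for four rows, and for seven binary rows.*

Cases (a) and (b) cover every poset computed in [1]. For example, binary matrices with four rows define 441 properties of finitely complete categories, and [1] bounds the number for varieties by 43. We show that the number is exactly **16**, for both varieties and regular categories.

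**Theorem C.** *Deciding $S\Rightarrow_{\rm lex}N$ for finite $S$ is EXPTIME-complete, even when $S=\{\mathrm{Mal}\}$ and $N$ is binary.*

Thus no polynomial-time algorithm can replace that of [1]. By Theorem B(c), the same instances are decidable in polynomial time for regular categories.

We also show that the target of Jacqmin's embedding theorem for regular Mal'tsev categories can be taken to be a power of a variety (Corollary 3). Decidability of $\Rightarrow_{\rm reg}$ for unrestricted inputs is not settled here.

## 2. Local operations

Structures are many-sorted and relational. A *fact* is a tuple belonging to a specified basic relation. An operation on a structure is a family of operations of one arity, one on each sort, applied coordinatewise to tuples.

An $m$-ary operation *works on* a set $C$ of facts if it sends any $m$ facts of $C$ from the same relation to a tuple of that relation. A structure *satisfies $M$ locally* if, for every finite $C$, some $M$-operation works on $C$.

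Only finitely many values matter for a given $C$. By (F1), a partial operation consistent with a nontrivial $M$ extends to an $M$-operation. Hence local satisfaction is first-order, and it is preserved by colimits of chains of homomorphisms.

**Lemma 1.** *Let a small regular category satisfy a nontrivial $M$, and let $F$ be a regular functor from it to sets. The structure with sorts $F(X)$ and relations $F(R)$, for all internal relations $R$, satisfies $M$ locally.*

*Proof.* Fix a finite $C$. Let $a$ range over the $m$-tuples of entries of $C$ lying in a common sort $F(X_a)$. The requirement to work on $C$ is a finite conjunction of conditions on the values $p(a)$. It defines a subobject $L$ of $\prod_aX_a$ by finite limits. Each of the $m$ projection operations gives an element of $F(L)$.

Let $Y_i$ be the product of those $X_a$ for which $a$ is a substitution instance of row $i$. Let $P$ be the image of $L\to Y_1\times\dots\times Y_n$.

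Strict closedness is an inclusion of subobjects built by finite limits, so $F(P)$ is strictly $M$-closed. Applying this to the $m$ projections shows that the values prescribed by the identities of $M$ form an element of $F(P)$. Lift it along the surjection $F(L)\to F(P)$. ∎

A local Mal'tsev operation lets us make local operations global.

**Lemma 2.** *Suppose that a structure locally satisfies every $M\in S\cup\{\mathrm{Mal}\}$. Then some elementary extension has, for each such $M$, an $M$-operation preserving all relations.*

*Proof.* Starting from the given structure, we build an elementary chain $A_0\prec A_1\prec\cdots$. For each $M$ we also build homomorphisms $p_k:A_k^m\to A_{k+1}$ that satisfy the identities of $M$ and extend one another. Taking unions proves the lemma.

By compactness, it suffices to satisfy any finite part of the requirements on $p_k$ with values in $A_k$. For $k=0$ this is the hypothesis.

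For $k>0$, the finite part involves a finite set $E\subseteq A_k$ and a finite set $C$ of facts about $E$. By elementarity, some map $r:E\to A_{k-1}$ preserves these facts and fixes $E\cap A_{k-1}$. Choose an $M$-operation $p$ working on $C\cup r(C)$. Then choose a Mal'tsev operation $\mu$ working on the facts that $p$, $pr$ and $p_{k-1}r$ produce from $C$. Put
$$q(a)=\mu\bigl(p(a),\,p(ra),\,p_{k-1}(ra)\bigr).$$
This works on $C$. On a row instance with prescribed value $x$, it equals $\mu(x,rx,rx)=x$. On a tuple from $A_{k-1}$, it equals $p_{k-1}(a)$. ∎

Barr's theorem [9] says that a small regular category has a jointly conservative set of regular functors to sets.

**Corollary 3.** *Every small regular Mal'tsev category satisfying $S$ has a faithful, conservative, regular functor into a power of $\mathcal V_{S\cup\{\mathrm{Mal}\}}$.*

*Proof.* Apply Lemmas 1 and 2 to each of Barr's functors. The relations include the graphs of morphisms. So an elementary extension is again a regular functor, it inverts the same morphisms, and the new operations are natural. A conservative functor that preserves equalizers is faithful. ∎

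## 3. Making a counterexample Mal'tsev

In this section $n\ge3$ and $\kappa(S)\le n$. Write $[n]=\{1,\dots,n\}$.

A *frame* consists of sets $A_1,\dots,A_n$, a relation $R\subseteq\prod A_i$ and a tuple $o\in\prod A_i$. Homomorphisms are coordinatewise maps preserving $R$ and $o$.

A *neighbour at $j$* of a tuple $x$ is a member of $R$ that agrees with $x$ outside coordinate $j$. The frame is *critical* if $o\notin R$ but $o$ has a neighbour $s_j$ at every $j$. Let $\mathcal K$ be the class of critical frames that locally satisfy every $M\in S$.

An *edge operation* is an $(n+1)$-ary operation satisfying
$$e(y,y,x,x,\dots,x)=e(y,x,y,x,\dots,x)=x$$
that also returns $x$ when one of its last $n-2$ arguments is $y$ and all the others are $x$.

The next two lemmas adapt results on varieties from [10] and [11]. We need versions in which nested operations may be chosen independently.

**Lemma 4.** *Every frame in $\mathcal K$ locally satisfies the edge identities.*

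*Proof.* For $X\subseteq[n]$, let $\bar X$ be the tuple with $y$ on $X$ and $x$ elsewhere. For a family $\Delta$ of nonempty subsets, call $t$ a *$\Delta$-operation* if $t((\bar X)_{X\in\Delta})=(x,\dots,x)$ identically.

Let $\Delta_j$ consist of the nonempty subsets of $[j]$ together with all singletons. Let $\Gamma_j=\Delta_{j-1}\cup\{\{1,j\}\}$. A $\Delta_2$-operation is an edge operation.

Some $M\in S$ has $n$ rows, possibly repeated, with no common zero column. Identifying the arguments of an $M$-operation according to the supports of these columns, and adding dummy arguments, gives local $\Delta_n$-operations.

For $j\ge3$ we pass from $\Delta_j$ to $\Gamma_j$, and from $\Gamma_j$ to $\Delta_{j-1}$. Let $\Delta$ be the larger family and $t$ a $\Delta$-operation. Let $b$ be the value of $t$ with $y$ in position $\{j\}$ and $x$ elsewhere.

For each $X\in\Delta$ containing $j$, we produce $\bar X$ with its $j$th entry replaced by $b$. We do so by applying $t$ to tuples from the smaller family, named below by their sets.

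* If $X=\{j\}$, put $\{j\}$ in position $\{j\}$, and $Y\setminus\{j\}$ in every other position $Y$.
* If $\Delta=\Delta_j$ and $X\ne\{j\}$, put $\{1,j\}$ in position $\{j\}$. Put $\{1\}$ in the other positions containing $j$, and $X\setminus\{j\}$ in the rest.
* If $\Delta=\Gamma_j$ and $X=\{1,j\}$, put $\{j\}$ in position $\{j\}$ and $\{2\}$ in position $\{1,j\}$. Put $\{1,2\}$ in the other positions containing $1$, and $\{1\}$ in the rest.

In each case coordinate $j$ gives $b$, and the identities of $t$ give the other coordinates.

Now apply any $\Delta$-operation $t'$ to these tuples and to the $\bar X$ with $j\notin X$. The result is $(x,\dots,x)$, so the composite is an operation for the smaller family. To make it work on $C$, choose $t$ working on $C$, and then $t'$ working on $C$ and the outputs of $t$. ∎

**Lemma 5.** *In a frame in $\mathcal K$, let $x$ have neighbours at all coordinates, including a neighbour $u$ at $i$. Suppose that $v,w\in R$ agree outside $i$, with $v_i=u_i$ and $w_i=x_i$. Then $x\in R$.*

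*Proof.* We may take $i=1$. Let $r_j$ be a neighbour of $x$ at $j$. Using an edge operation that works on the given members of $R$, put
$$v'=e(w,r_2,v,r_2,\dots,r_2),\qquad u'=e(r_2,r_2,u,r_3,\dots,r_n).$$
Both have first coordinate $e(x_1,x_1,u_1,x_1,\dots,x_1)$. Elsewhere $v'$ agrees with $r_2$, and $u'$ agrees with $x$. A second local edge operation gives
$$x=e'(v',u',r_2,r_3,\dots,r_n)\in R.\qquad∎$$

For $I\subseteq[n]$, let $\eta_I$ be the relation on $R$ of agreeing on all coordinates in $I$. Write $\eta_i=\eta_{\{i\}}$. Let $\varepsilon_I=\bigvee_{i\in I}\eta_i$, the join as equivalence relations. In particular, $\varepsilon_\varnothing$ is equality.

**Lemma 6.** *Suppose that a frame in $\mathcal K$ has $\varepsilon_{[n]}=R^2$, and let $\mathbf y,\mathbf y'\in R^m$. Every $(m+1)$-ary operation $f$ that works on a sufficiently large finite set satisfies*
$$f(o,\mathbf y)\in R\iff f(o,\mathbf y')\in R.$$

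*Proof.* Join $\mathbf y$ to $\mathbf y'$ by a finite chain, changing one entry by one $\eta_i$-step at a time. Let $f$ work on this chain and on the $s_j$. By symmetry it suffices to treat one step, at coordinate $i$, with $f(o,\mathbf y')\in R$.

The tuple $x=f(o,\mathbf y)$ has neighbours $f(s_j,\mathbf y)$. Apply Lemma 5 with $v=f(s_i,\mathbf y')$ and $w=f(o,\mathbf y')$. ∎

The next lemma is the main step. It uses a piecewise defined compatible map, a device familiar from work of Aichinger and Mudrinski on splitting congruence lattices.

**Lemma 7.** *Every frame in $\mathcal K$ has a homomorphism to a frame in $\mathcal K$ satisfying*
$$\eta_{[n]\setminus I}\subseteq\varepsilon_I\qquad\text{for all }I\subseteq[n].\tag{$*$}$$

*Proof.* The class $\mathcal K$ is closed under colimits of chains. Go transfinitely through the pairs of elements of the same sort. Whenever the current images of a pair can be identified by a homomorphism into $\mathcal K$, apply one. Repeat the whole process $\omega$ times and take the colimit. Every homomorphism from the resulting frame into $\mathcal K$ is injective. We show that this frame satisfies $(*)$.

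The case $I=\varnothing$ is trivial.

For $I=[n]$, note that the $s_j$ lie in one $\varepsilon_{[n]}$-class $R_0$, because $n\ge3$. Fix every entry of a member of $R_0$, and send every other element of $A_i$ to $(s_1)_i$. This endomorphism sends $R\setminus R_0$ to $s_1$. Injectivity gives $R=R_0$.

Now let $I$ be proper and nonempty. Suppose that $x,x'\in R$ agree outside $I$, but $x'$ is not in the $\varepsilon_I$-class $X$ of $x$.

Choose edge operations $e^C$ working on the finite sets $C\subseteq R$. Take an ultrafilter containing all the sets $\{C:C\supseteq C_0\}$. This gives maps $e:A_i^{n+1}\to A_i^*$ into an ultrapower. They satisfy the edge identities and send $R^{n+1}$ into $R^*$. Define
$$g_i(a)=\begin{cases}e(x_i,x'_i,a,x'_i,\dots,x'_i)&\text{if }i\in I\text{ and }a\in\mathrm{pr}_iX,\\ e(x'_i,x'_i,a,x'_i,\dots,x'_i)&\text{otherwise.}\end{cases}$$

For $z\in R$ we have $g(z)=e(y,x',z,x',\dots,x')$, where $y=x$ if $z\in X$ and $y=x'$ otherwise. Thus $g(R)\subseteq R^*$.

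The tuple $g(o)$ has the same form, since $o$ agrees on $I$ with $s_j$ for any $j\notin I$. Every edge operation satisfies
$$e(s_1,s_1,o,s_3,\dots,s_n)=o\notin R.$$
So Lemma 6 gives $g(o)\notin R^*$.

Hence $g$ is a homomorphism to the ultrapower with distinguished tuple $g(o)$, and this frame lies in $\mathcal K$. But the edge identities give $g(x)=x'=g(x')$, contradicting injectivity. ∎

The next proof is a local form of Gumm's shifting lemma and difference-term iteration [12].

**Lemma 8.** *A frame in $\mathcal K$ satisfying $(*)$ satisfies $\mathrm{Mal}$ locally.*

*Proof.* Call an equivalence relation on $R$ *tame* if it is a join of relations $\eta_J$. There are finitely many. An operation respects finitely many given instances of tame relations once it works on the chains witnessing them. We always choose edge operations working on sufficiently large finite sets in this sense.

Let $\alpha=\eta_J$ and $\beta=\eta_K$, and let $\gamma\supseteq\alpha\cap\beta$ be tame.

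*Step 1. If $(a,b),(c,d)\in\beta$, $(a,c),(b,d)\in\alpha$ and $(a,b)\in\gamma$, then $(c,d)\in\gamma$.*

We have
$$c=e(a,a,c,\dots,c)\ \mathrel\gamma\ e(a,b,c,\dots,c)\ \mathrel\gamma\ e(c,d,c,\dots,c).$$
The last step holds because its ends are $\alpha$-related and both are $\beta$-related to $c$.

Now change the last $n-2$ arguments from $c$ to $d$, one at a time. Let $f(z)$ be the value with $z$ in the position being changed. Then $f(z)\mathrel\beta e(c,\dots,z,\dots,c)=c$ for each $z\in\{a,b,c,d\}$. Therefore
$$f(c)\ \mathrel{(\alpha\cap\beta)}\ f(a)\ \mathrel\gamma\ f(b)\ \mathrel{(\alpha\cap\beta)}\ f(d).$$
The process ends at $e(c,d,c,d,\dots,d)=d$.

*Step 2. If $(x,u)\in(\gamma\vee\alpha)\cap(\gamma\vee\beta)$, then $e(u,x,u,\dots,u)\mathrel\gamma x$.*

Start from $e(u,x,u,x,\dots,x)=x$. Change each of the last $n-2$ arguments to $u$ along a chain of $\gamma$-steps and $\beta$-steps. Only a $\beta$-step, say from $z$ to $z'$, needs attention.

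If all the other arguments were $x$, the values at $z$ and $z'$ would both be $x$. Move those arguments from $x$ to their actual values by $\gamma$-steps and $\alpha$-steps. The two values remain $\gamma$-related, by transitivity for $\gamma$-steps and by Step 1 for $\alpha$-steps.

*Step 3.* Fix a finite $C\subseteq R$. Consider ternary operations $p$ that work on $C$ and satisfy $p(x,x,z)=z$. The third projection is one. Call a tame $\theta$ *good* for $p$ if $p(x,y,y)\mathrel\theta x$ for all $x,y\in C$. Choose $p$ with a maximal set of good relations.

If $\gamma\vee\alpha$ and $\gamma\vee\beta$ are good, then so is $\gamma$. Indeed,
$$p'(x,y,z)=e\bigl(p(x,y,y),\,x,\,p(x,y,z),\dots,p(x,y,z)\bigr)$$
is another operation of the kind considered. It retains every good relation by idempotence, and $\gamma$ is good for it by Step 2.

The relation $\varepsilon_{[n]}=R^2$ is good. Suppose that $I\ne[n]$ and that $\varepsilon_I\vee\eta_j$ is good for all $j\notin I$. The preceding rule, applied repeatedly, makes $\varepsilon_I\vee\eta_{[n]\setminus I}$ good. By $(*)$ this relation is $\varepsilon_I$.

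By downward induction, equality is good. So $p$ satisfies both Mal'tsev identities on the entries of $C$. ∎

**Proposition 9.** *Every frame in $\mathcal K$ has a homomorphism to a critical frame satisfying $(*)$ in which the $A_i$ belong to $\mathcal V_{S\cup\{\mathrm{Mal}\}}$ and $R$ is a subalgebra of their product.*

*Proof.* Apply Lemmas 7, 8 and 2. Local Mal'tsev operations make the $\eta_i$ permute, so $\varepsilon_I$ is the composite of the $\eta_i$ with $i\in I$. Condition $(*)$ is then first-order and survives the elementary extension. ∎

## 4. Proof of Theorem A

**(1) ⇒ (2).** Varieties are regular categories.

**(2) ⇒ (3).** Only the inequality needs proof, and we use the two-element test from [3]. Suppose that $k=\kappa(N)<\kappa(S)$.

For $M\in S$, define $p_M$ on $\{0,1\}$ to be $0$ exactly on the row instances with $x_0=0$. This is an $M$-operation by (F1). It preserves $\{0,1\}^k\setminus\{0\}$, because any $k$ rows of $M$ have a common zero column. No $N$-operation preserves this relation, so (2) fails.

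**(3) ⇒ (1).** Suppose that a regular category satisfies $S$ but not $N$. We may assume it is small, by passing to a suitable full subcategory closed under finite limits and images.

The failure of $N$ is the non-invertibility of a monomorphism built by finite limits. By Barr's theorem, some regular functor to sets retains it. By Lemma 1, we obtain a relation $R$ that locally satisfies $S$ and contains the columns of an interpretation of $N$, but not its prescribed value $o$.

Project onto a minimal set of rows for which the projection of $o$ is missing. Let $n$ be their number. The resulting frame is critical. These rows have no common zero column, so $n\ge\kappa(N)\ge\kappa(S)\ge2$.

If $n\ge3$, apply Proposition 9. If $n=2$, identifying variables as at the start of Lemma 4 gives local Mal'tsev operations, and we apply Lemma 2.

In both cases we obtain a relation in $\mathcal V_{S\cup\{\mathrm{Mal}\}}$ that contains the interpreted columns but not their prescribed value. So this variety has no $N$-term, contradicting (3). ∎

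## 5. Proof of Theorem B

Necessity follows from Theorem A and from the algebras $\mathbb Z/q$ with their linear operations. For sufficiency, assume $\mathrm{Sol}(S)\subseteq\mathrm{Sol}(N)$. By Theorem A, it is enough to show that $\mathcal V=\mathcal V_{S\cup\{\mathrm{Mal}\}}$ satisfies $N$. Write $\mu$ for its Mal'tsev operation.

We use the following standard facts [13].

* The commutator in a Mal'tsev variety is symmetric, lies below intersection, distributes over joins and is preserved by surjective homomorphisms.
* The abelian algebras, those with $[1,1]=0$, form a subvariety. Since $\mathcal V$ is idempotent, its term operations on this subvariety are exactly the combinations $\sum\lambda_jx_j$ with $\sum\lambda_j=1$ over a ring $\Lambda$.

By idempotence, the classes of an abelian congruence are abelian subalgebras.

### The abelian solution

The condition that $\sum\lambda_jx_j$ be an $N$-operation is an integer linear system. By Smith normal form, it is equivalent over every ring to independent equations $dy=c$, where $d=0$ is allowed. We claim that it is solvable in $\Lambda$.

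Fix one equation. The systems for $S$ are solvable in $\Lambda/d\Lambda$.

If this ring has characteristic $q\ge1$, then $q\mid d$. The subgroup generated by $1$ is a direct summand, since $\mathbb Z/q$ is self-injective. Projecting the solutions gives $q\in\mathrm{Sol}(S)\subseteq\mathrm{Sol}(N)$. Hence $q\mid c$, so $c\in d\Lambda$.

If the characteristic is zero, then $d=0$. Tensoring with $\mathbb Q$ and projecting shows that $S$ is solvable over $\mathbb Q$, and hence modulo almost all primes. Thus $c=0$.

So some term $t_0$ is an $N$-operation on all abelian algebras of $\mathcal V$. The same argument shows that $\mathrm{Sol}(S)=\{1\}$ forces $\Lambda=0$.

Suppose now that $\mathcal V$ fails $N$. As in Section 4, delete rows to obtain a critical frame. Our hypotheses on $N$ persist, and (F2) gives $n\ge3$. By Proposition 9, applied to $S\cup\{\mathrm{Mal}\}$, we may assume that this frame of algebras satisfies $(*)$.

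### Case (a)

For $n=3$, condition $(*)$ implies that the three $\eta_i$ have pairwise meets $0$ and pairwise joins $1$. Thus
$$[1,1]=[\eta_1\vee\eta_2,\eta_1\vee\eta_3]\le\eta_1,$$
and likewise $[1,1]\le\eta_2$. So $R$ and its projections are abelian. Applying $t_0$ to the columns gives $o\in R$, a contradiction.

### Case (d)

There are no nontrivial abelian algebras, and hence no nonzero abelian congruences. The commutator is therefore intersection, and congruence lattices are distributive.

For $I\ne[n]$, condition $(*)$ now gives $\varepsilon_I=\bigcap_{j\notin I}\varepsilon_{I\cup\{j\}}$. By downward induction $\varepsilon_\varnothing=R^2$. This contradicts $s_1\ne s_2$.

### Cases (b) and (c)

Evaluate a binary row by substituting $z$ for $0$ and $y$ for $1$. We construct a term $t(z;x_1,\dots,x_m)$ such that:

* (i) $t(z;\text{row})=z$ for every row of $N$;
* (ii) on abelian algebras, $t$ does not depend on $z$.

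*Construction in case (c).* The system for $N$ is solvable modulo every $q$, so it has an integer solution $\lambda$. Put $a+b=\mu(a,z,b)$, which has neutral element $z$.

Let $P$ be a left-bracketed sum containing $\lambda_j$ copies of each $x_j$ with $\lambda_j>0$. Define $Q$ similarly from the negative coefficients. On any row, $P$ and $Q$ contain equally many $y$'s, so they are equal. Take $t=\mu(P,Q,z)$.

*Construction in case (b).* Call a term *null* if it equals $z$ on abelian algebras. For every null $h(z,y)$ there is a null $k(z;a,b)$ with
$$k(z;y,y)=h(z,y),\qquad k(z;y,z)=k(z;z,y)=z.$$
To see this, let $\alpha$ and $\beta$ be the kernels of $a\mapsto z$ and $b\mapsto z$ on the free algebra on $z,a,b$. The substitution $a,b\mapsto y$ maps both onto the full congruence of the free algebra on $z,y$. So the image of $\alpha\cap\beta$ contains $[1,1]$, which contains $(h,z)$. Lift this pair to $(k_1,k_2)\in\alpha\cap\beta$ and put $k=\mu(k_1,k_2,z)$. The last two displayed identities make $k$ null.

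Let $Q\subseteq\{0,1\}^m$ be defined by fixing at most two coordinates, with $0\notin Q$. One of the null terms
$$h(z,x_j),\qquad k(z;x_j,x_l),\qquad \mu\bigl(h(z,x_j),k(z;x_j,x_l),z\bigr)$$
equals $h$ on $Q$ and $z$ off $Q$. Call it $\chi_{Q,h}$.

In any set of between two and seven binary vectors, at least two can each be isolated by fixing at most two coordinates. This is clear for two vectors. If every nonconstant coordinate isolates a vector, then all but at most one vector are isolated by single coordinates. This covers every set of three. Otherwise some coordinate cuts out two or three vectors, and we apply those cases.

Apply this repeatedly to the rows together with the zero vector, always removing a nonzero vector. We can thus order the distinct nonzero rows $r_1,r_2,\dots$ and choose sets $Q_l$ as above that contain $r_l$ but no later row.

Start with $t=t_0$ and process the rows in reverse order. At $r_l$, the term $h=t(z;r_l)$ is null. Replace $t$ by $\mu(t,\chi_{Q_l,h},z)$. This establishes (i) at $r_l$, retains it at later rows, and does not change $t$ on abelian algebras.

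*Conclusion in both cases.* By (i), $t(o;\text{columns})=o\notin R$. Lemma 6 gives
$$x:=t(o;s_1,\dots,s_1)\notin R.$$
By idempotence, $x$ agrees with $s_1$ outside coordinate $1$.

We have $s_1\mathrel{\eta_2}s_3\mathrel{\eta_1}s_2$, so $(s_1,s_2)$ lies in
$$\theta=(\eta_1\vee\eta_2)\cap(\eta_1\vee\eta_{\{3,\dots,n\}}).$$
By $(*)$, $[\theta,\theta]\le\eta_1\vee\eta_{\{2,\dots,n\}}=\eta_1$. Hence $(s_1)_1$ and $(s_2)_1=o_1$ lie in an abelian subalgebra of $A_1$. Now (ii) gives $x=s_1\in R$, a contradiction.

### Running time

In cases (a) and (b), comparing the values of $\kappa$ requires examining only sets of at most six rows.

Compute the Smith normal forms in polynomial time [14]. Then $q\in\mathrm{Sol}(M)$ if and only if $\gcd(d,q)\mid c$ for each equation of $M$. Next compute pairwise coprime integers $b_l>1$ whose powers factor all the nonzero $|c|$ and $|d|$ that occur. This also takes polynomial time [15].

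Inclusion of the sets $\mathrm{Sol}$ is determined by prime powers, and primes dividing the same $b_l$ give proportional valuations. So it suffices to test one $q>1$ coprime to all the $b_l$, and the powers $b_l^a$ with $a$ at most one more than the largest exponent that occurs.

### Sharpness

For four rows, [8, Theorem 1.3] gives, in our language, a matrix that is solvable over $\mathbb Z$ but fails for the operation $xy^{-1}z$ on groups. The criterion therefore fails for $S=\{\mathrm{Mal}\}$.

For seven binary rows, let $M$ be the $5\times5$ matrix with zeros on the diagonal and ones elsewhere. Let the rows of $N$ be the complements of the lines of the Fano plane. Then $\kappa(M)=2$, $\kappa(N)=3$ and $\mathrm{Sol}(M)=\mathrm{Sol}(N)=\{1,2,4\}$. For $N$, take all $\lambda_j=-1$.

On $\mathbb Z/8$,
$$p=x_1+\dots+x_5+4(x_1x_2+x_1x_3+x_2x_3)$$
is an $M$-operation. Every term in $p$ has the form $\sum\lambda_jx_j+4\sum_{j<l}c_{jl}x_jx_l$ with $\sum\lambda_j$ odd. Each point lies in four rows of $N$, and each pair of points lies in two. So the values of a term on the seven rows sum to $4$. An $N$-operation would vanish on all seven. ∎

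### Binary matrices with four rows

**Corollary 10.** *Binary matrices with at most four rows define exactly 16 properties of regular categories, and exactly 16 of varieties.*

*Proof.* Trivial matrices give one class, and matrices with a zero column give another. By Theorem B, the rest are classified by $(\kappa,\mathrm{Sol})$. The table realizes fourteen pairs. Here $W_n(\dots)$ has as columns all vectors of length $n$ with the listed weights.

| $\mathrm{Sol}$ | $\kappa=2$ | $\kappa=3$ | $\kappa=4$ |
|---|---|---|---|
| all $q$ | $W_2(1,2)$ | $W_3(1,2)$ | $W_4(1,2)$ |
| odd $q$ | $W_4(1,3)$ without $0010,0001$ | $W_3(1,3)$ | $W_4(1,3)$ |
| $q$ prime to 3 | none | $1000,0100,1110,1101,0011$ | $W_4(1,4)$ |
| $\{1\}$ | $100,010,111$ | $W_3(1)$ | $W_4(1)$ |
| $\{1,2\}$ | $W_3(2)$ | $W_4(2)$ | none |
| $\{1,3\}$ | $W_4(3)$ | none | none |

To see that there are no others, duplicate rows until there are four. Binary determinants have absolute value at most 2 in order at most three, and at most 3 in order four.

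*Suppose that $0$ is outside the rational affine hull of the columns.* Let $D$ be a nonzero maximal minor of a maximal independent set of columns. Cramer's rule gives an integer functional equal to $D$ on all columns. Thus every $q\in\mathrm{Sol}$ divides $D$, which gives the last three lines.

If $\kappa=4$, all unit vectors $e_i$ are columns, and we can take $D=1$. If $\kappa=3$, every pair of coordinates contains the support of a column. Up to symmetry, the columns then include one of the triples
$$\{e_2,e_3,e_4\},\qquad\{e_1+e_2,e_3,e_4\},\qquad\{e_1+e_2,e_1+e_3,e_2+e_3\}.$$
Extending this triple gives $|D|\le2$.

*Suppose that $0$ is in the hull.* Let $L$ be the lattice generated by differences of columns. Then $q\in\mathrm{Sol}$ exactly when the class of a column in $\mathbb Z^4/L$ is divisible by $q$. That class is torsion, and the torsion subgroup has order at most 3. This gives the first three lines.

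Order 3 requires five columns whose differences have determinant $\pm3$. If $\kappa=2$, these columns take at most three values on some two rows. Using two differences within fibres makes the determinant block triangular. Its $2\times2$ blocks have determinants at most 1 and 2 in absolute value, so order 3 is impossible. ∎

## 6. Proof of Theorem C

The algorithm of [1] runs in time $2^{\mathrm{poly}}$ once the entries are renamed consecutively. For hardness we use (F3).

Let $d(u,v)$ be the set of coordinates where $u$ and $v$ differ. Then $\mu(u,v,w)$ is defined exactly when $d(u,v)\cap d(v,w)=\varnothing$.

We may use arbitrary alphabets and an arbitrary target. Indeed, replace each coordinate by the indicators of its symbols. This preserves both the domain and the values of $\mu$, since a coordinate with $u_i\ne v_i\ne w_i$ produces the pattern $010$. Then complement coordinates to make the target zero.

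### Networks

A *network* consists of the following data:

* an integer $\ell\ge3$, given in unary, and a finite set of nodes;
* disjoint quadruples of nodes, called *squares*;
* *wires* $x\to x'$, each carrying a vector $a\in\mathbb F_2^\ell$ and optionally a *guard* $c_j=b$.

A set $T$ of pairs $(x,c)$, with $c\in\mathbb F_2^\ell$, is *closed* if:

* for each wire and each $c$ passing its guard, $(x,c)\in T\iff(x',c+a)\in T$;
* for each $c$, no square has exactly three nodes $x$ with $(x,c)\in T$.

We claim that it is EXPTIME-hard to decide whether every closed set containing $(x_0,0)$ contains $(x_1,0)$.

Alternating polynomial space equals EXPTIME [16]. Use a binary tape of length $\ell$, keep the head position in the state, and let the machine write its input first and erase its tape before accepting. The initial configuration is $(x_1,0)$. The accepting configurations are generated from $(x_0,0)$ by polynomially many rules of the form
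$$c_j=b,\quad (q',c+a')\text{ and }(q'',c+a'')\text{ accepting}\quad\Longrightarrow\quad(q,c)\text{ accepting}.$$

Make each state a node. For each rule, add squares $(A,B,C,O)$ and $(A',B',C',O')$. Wire $A$ to $q'$ with vector $a'$, and wire $B$ and $C$ to $q''$ with vector $a''$. Wire $A',B',C'$ to $O$, and wire $O'$ to $q$ with guard $c_j=b$. These last four wires have vector zero.

Every closed set obeys the rules. Conversely, the accepting configurations extend to a closed set, as follows. The wires determine membership at $A,B,C$. Include $c$ at $O,A',B',C'$ when both successor configurations are accepting. Include it at $O'$ when this holds or $(q,c)$ is accepting. This proves the claim.

A *cluster* is a square, or a node belonging to no square. By subdividing wires, we may assume that each wire joins different clusters and that no two wires join the same pair of clusters.

### Encoding

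Give each node $x$ two labels $x(1)$ and $x(2)$. The nodes of a square receive $(\alpha,\beta)$, $(\alpha',\beta)$, $(\alpha,\beta')$ and $(\alpha',\beta')$. Different clusters use disjoint labels.

There are two *clock* coordinates and a set $H$ of *data* coordinates. Each $h\in H$ has a *track* $k(h)\in\{1,2\}$ and a two-element *window* $W(h)\subseteq[\ell]$. Every combination of track and window occurs twice as many times as there are wires.

The *node word* $\langle x,c\rangle$ has $x(k)$ at clock $k$, and $(x(k(h)),c|_{W(h)})$ at $h$.

For each wire $\omega:x\to x'$, order $H$ as $h_1,\dots,h_L$. Arrange that the windows of $h_1$ and $h_L$ contain the guarded cell, if there is one, and that no coordinate is first or last for two wires.

For each $c$ passing the guard, define a *path* of words
$$z_0=\langle x,c\rangle,\ z_1,\ \dots,\ z_L=\langle x',c+a\rangle.$$
For $0<\tau<L$, the word $z_\tau$ has the new symbol $(\omega,\tau)$ on both clocks. It agrees with $z_L$ on $h_1,\dots,h_\tau$ and with $z_0$ on the other data coordinates. From now on, *word* means a node word or a word on a path.

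Consecutive words differ exactly at the two clocks and one data coordinate. Replacing one of these triples of entries by the other, in either direction, is a *move*. There are at most $4L$ moves per wire.

For each move, create two *dummies*. They carry its two triples and, in all other coordinates, a symbol private to that move. Our generators are the dummies and $\langle x_0,0\rangle$. They can be listed in polynomial time.

If $g,g'$ are the dummies of a move applicable to $u$, suitably ordered, then $\mu(u,g,g')$ performs that move. Also, $\mu$ produces the fourth node word of a square from the other three with the same $c$. So the generated node words form a closed set.

### No other node words are generated

Let $T$ be a closed set containing $(x_0,0)$. Let $\Omega$ consist of the dummies, the node words from $T$, and the paths whose ends lie in $T$. It suffices to show that $\Omega$ is closed under $\mu$.

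First, $\Omega$ is closed under moves. The clocks of a word identify its node or its position on a wire, and the first and last moves of a wire check the guard. A dummy admits only its own move, by the choice of first and last coordinates.

Put $H_j=\{h:j\in W(h)\}$. On each track, the windows in $H_j$ cover $[\ell]$.

**Claim.** *If words $u$ and $v$ agree on $H_j$, then moves using only coordinates in $d(u,v)$ turn $v$ into $u$.*

Assume $u\ne v$. They differ at both clocks, since either clock together with the entries on $H_j$ determines a word.

If their labels on $H_j$ come from two clusters, both words lie on the unique wire joining those clusters, and on the same path. Walk along it.

Otherwise both agree on $H_j$ with one node word $z$, and each is $z$ or lies on a path ending at $z$. If they share a path, walk along it. If not, their paths lead from $z$ to different clusters, and we walk through $z$. Every data coordinate used then carries, in one of the two words, a label absent from the other. This proves the claim.

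Now take $u,v,w\in\Omega$ with $d(u,v)$ and $d(v,w)$ disjoint and nonempty. If moves within $d(u,v)$ turn $v$ into $u$, the same moves turn $w$ into $\mu(u,v,w)$, which therefore lies in $\Omega$. The situation is symmetric in $u$ and $w$. There are three cases.

1. *$v$ is a dummy.* One of $u,w$ shares its private symbol and so is its partner. A single move suffices.

2. *$v$ is a word and one difference set, say $d(v,w)$, contains some $H_j$.* Then $u$ agrees with $v$ on $H_j$. So $u$ is a word, and the claim applies. This case includes every dummy $w$, since $\ell\ge3$.

3. *All three are words, and neither difference set contains an $H_j$.* Distinct words with equal clocks differ throughout some $H_j$. Hence $u$ differs from $v$ at exactly one clock, and $w$ differs from $v$ at exactly the other. All three are therefore node words of one square, and each difference set contains a whole track. Disjointness forces the same vector $c$ in all three. So $\mu(u,v,w)$ is the fourth node word, which lies in $\Omega$.

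Thus $\langle x_1,0\rangle$ is generated exactly when the machine accepts. ∎
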